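\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{assump}[theor]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathsf s}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\mathrm p}
\newcommand{\V}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.}\ }

\title{Denoising Distances at the Local Kesten--Stigum Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
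Huang, Jiradilok and Mossel showed that latent distances in a metric measure space can be denoised to accuracy $r$ once $\s n\phi(r)r^2\gtrsim\log n$, where $\s$ is the observation rate and $\phi(r)$ is the least mass of an $r$-ball. Their algorithm takes time exponential in $1/(\s r^2)$, and they asked whether this reflects a statistical-computational gap. We prove that there is no gap on any bounded doubling space: clusters can be extracted at the same threshold in time $\widetilde O(n/(\s r^2))$. On a general space, polynomial time suffices once $\s n\phi(r)r^2\gtrsim\log n+\lambda(r)$, where $\lambda(r)$ is a local covering number. When the link is known, the criterion holds vertex by vertex in every finite metric space, and the algorithm certifies its own error. The first term is necessary for all estimators, and the second for low-degree polynomials.
\end{abstract}

\maketitle

\section{Introduction}

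\subsection*{Noisy distance data and the cost of exhaustive search}
Let $X_1,\dots,X_n$ be independent, unobserved samples from a metric probability space $(M,\dd,\mu)$. Each pair is measured with probability $\s$. The measurement $Z_{uv}$ is subgaussian with mean $\p(\dd(X_u,X_v))$, and $Z_{uv}=0$ if the pair is not measured. The link $\p$ is non-increasing, bounded, and bi-Lipschitz on a window $[0,r_\p]$. The task is to estimate the distances $\dd(X_u,X_v)$ without knowing $M$.

\step{The statistical threshold}
Let $\phi(r)$ be a lower bound on the mass of every $r$-ball. Huang, Jiradilok and Mossel \cite{HJM} proved that large clusters of radius $O(r)$ can be found around all vertices when
\begin{equation}\label{eq:IT}
\s n\phi(r)r^2\ge C\log n,
\end{equation}
and that this condition cannot be weakened in general. Their algorithm enumerates vertex subsets and takes time $\exp(\widetilde O(1/(\s r^2)))\,n\log n$. They suggested that a statistical-computational gap appears once one leaves Riemannian manifolds. They asked whether the gap is real, and whether there are efficient algorithms beyond fixed accuracy in dense graphs.

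\step{Local covering numbers}
We show that the relevant quantity is the number of small balls that compete with each other inside a slightly larger ball. Fix a large constant $K$, depending only on the parameters of the link and the noise. Let $\lambda(r)$ be the least integer such that, in the truncated metric $\min\{\dd,1\}$ and for every $t\ge r$,
\[
\text{every ball of radius $Kt$ is a union of $\lambda(r)$ sets of diameter at most $t$.}
\]

\subsection*{Examples}

\step{Doubling spaces}
If $M$ is bounded and doubling, then $\lambda(r)=O(1)$, whatever the measure. This covers compact manifolds, Ahlfors regular fractals, finite metric graphs, bounded subsets of the Heisenberg group, and all bounded subsets of $\mathbb R^d$.

\step{Block models}
If $M$ consists of $k$ points at mutual distance $2r<1$, then $\lambda(r)=k$.

\step{Arbitrary spaces}
For $r<1$, a $2r$-separated set has at most $1/\phi(r)$ points. Hence $\lambda(4r)\le1/\phi(r)$ in every space.

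\subsection*{Results}

\begin{theor}[Informal statement of Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $0<r\le c$, $\lambda\ge\lambda(r)$, and
\begin{equation}\label{eq:KS}
\s n\phi(r)r^2\ge C(\log n+\lambda).
\end{equation}
An algorithm that does not know $\p$ finds, with high probability, sets $U_v$ such that
\[
\{w:\dd(X_v,X_w)\le r\}\subseteq U_v\subseteq\{w:\dd(X_v,X_w)\le Cr\}\qquad\text{for every }v.
\]
Its running time is $\frac{n}{\s r^2}(\lambda\log n)^{O(1)}$.
\end{theor}

When $\lambda=O(\log n)$, condition \eqref{eq:KS} is \eqref{eq:IT}. So on doubling spaces, and even when the doubling dimension grows like $c\log\log n$, the exponential running time can be replaced by $\widetilde O(n/(\s r^2))$ with no logarithmic loss in the threshold.

The algorithm also gives distances with error $O(r)$ (Appendix~\ref{app:dist}). If $\p$ is known, it recovers the distances up to $r_\p/2$. It recovers all distances if in addition $\p$ is bi-Lipschitz on the whole range or $M$ is geodesic. If both of these hold, it recovers $\dd/\diam M$ without knowing $\p$.

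\step{A local criterion}
Theorem~\ref{thm:intro} comes from a statement about a single vertex, which assumes nothing about the rest of the space. Let $n_v(t)$ be the number of sample points within truncated distance $t$ of $X_v$. Definition~\ref{def:entropy} introduces a local entropy $\lambda_v(t)$, which satisfies
\[
\lambda_v(t)\le\min\{\lambda(t),\ n_v(Kt)/n_v(t)\}.
\]

\begin{theor}[Informal statement of Theorem~\ref{thm:local} and Corollary~\ref{cor:adaptive}]\label{thm:introlocal}
Suppose that $\p$ is known, and let $X_1,\dots,X_n$ be any points in any metric space. A polynomial-time algorithm outputs radii $\hat r_v$ and estimates $\hat\dd(v,w)$ such that, with high probability,
\[
\big|\hat\dd(v,w)-\min\{\dd(X_v,X_w),r_\p/2\}\big|\le C\min\{\hat r_v,\hat r_w\}\qquad\text{for all }v\ne w.
\]
Moreover, $\hat r_v\le r$ for every vertex $v$ and every dyadic $r\le1/2$ such that
\begin{equation}\label{eq:LKS}
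\s\,n_v(t)\,t^2\ge C(j+1)^2\big(\log n+\lambda_v(t)\big)\qquad\text{for all }t=2^jr<1,\ j=0,1,\dots
\end{equation}
\end{theor}

For a block model with $k$ equal blocks, the condition $\s n_v(t)t^2\gtrsim\lambda_v(t)$ reads $\s nt^2\gtrsim k^2$, which is the Kesten--Stigum bound. Thus \eqref{eq:LKS} asks for this bound near $v$ at each scale. Since $4^j\ge(j+1)^2$, it is enough that $\s n_v(r)r^2\ge C(\log n+\max_{t\ge r}\lambda_v(t))$.

\begin{cor}[Rates]\label{cor:rates}
Let $\p$ be known and bi-Lipschitz on the whole range, let $M$ be bounded, and let $\s n/\log n\to\infty$.
\begin{enumerate}
\item If $\mu$ is Ahlfors $d$-regular, all distances are recovered in time $\widetilde O(n^2)$ with error $O\big((\log n/(\s n))^{1/(d+2)}\big)$. This is the minimax rate over Ahlfors $d$-regular spaces.
\item If $\phi(t)\gtrsim t^d$ and $\lambda(t)\lesssim t^{-a}$, where $0\le a\le d$, all distances are recovered in polynomial time with error $O\big((\log n/(\s n))^{1/(d+2)}+(\s n)^{-1/(d+a+2)}\big)$.
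\item Suppose only that $\mu(B(x,t))=t^{d+o(1)}$ as $t\to0$ at one point $x$, and that $\s n\ge n^{\varepsilon}$. Given $X_v=x$, all distances from $X_v$ are recovered in polynomial time with error $(\s n)^{-1/(d+2)+o(1)}$.
\end{enumerate}
\end{cor}

\subsection*{Information-theoretic and low-degree bounds}
One construction accounts for both terms of \eqref{eq:KS}. Replace $M$ by $k$ sheets $M\times[k]$, with the metric $\max\{\dd(x,y),r\one\{i\ne j\}\}$ and a uniformly random sheet. This changes distances by at most $r$. Below scale $r$, it divides the masses of balls by $k$ and multiplies covering numbers by at most $k$. We state the bounds conditionally on the base points, which may be revealed to the estimator.

\begin{theor}[Lower bounds]\label{thm:lower}
Let $\dd$ be any pseudometric of diameter at most $1$ on $\V=[n]$, with ball sizes $n_v(t)$, and let $0<r\le1$. Draw $\sigma\in[k]^\V$ uniformly and put $\dd_\sigma(u,v)=\max\{\dd(u,v),r\one\{\sigma_u\ne\sigma_v\}\}$. Given $\sigma$, let the $Z_{uv}$ be independent Bernoulli variables with means $\s(\frac12-\frac14\dd_\sigma(u,v))$.
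\begin{enumerate}
\item[(a)] Let $k=2$. Suppose that $S\subseteq\V$, $|S|\ge16$, and every $v\in S$ has $n_v(r/2)\ge3$ and $\s n_v(r)r^2\le\frac12\log|S|$. Then every estimator of $\dd_\sigma$, with probability at least $1/2$, errs by at least $r/4$ on some pair meeting $S$.
\item[(b)] Let $k\ge2$ and $\s r^2\max_vn_v(r)\le ck^2$. For all $v\ne w$ and every polynomial $f$ of degree at most $c(\s r^2)^{-1/8}$,
\[
\E\big(f(Z)-\dd_\sigma(v,w)\big)^2\ge(1-C\s r^2/k)\operatorname{Var}\dd_\sigma(v,w).
\]
\item[(c)] Let $k=2$ and $\dd=0$. An algorithm that inspects at most $n/(16\s r^2)$ entries of $Z$ finds the two clusters with probability at most $2/3$.
\end{enumerate}
Here $c,C>0$ are absolute constants.
\end{theor}

Over a doubling base, the sheeted space has $\lambda\asymp k$, and the hypothesis of (b) becomes $\s n\phi r^2\lesssim\lambda$. So for $\lambda\gg\log n$ there is a range in which exhaustive search succeeds and low-degree polynomials do essentially no better than a constant. Part (b) also matches the second term of Corollary~\ref{cor:rates}(2). Part (c) shows that, on doubling spaces, the running time in Theorem~\ref{thm:intro} is optimal up to logarithms for algorithms that read $Z$ entry by entry.

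Part (b) is a theorem about polynomials. It is only evidence about other algorithms, particularly since the general low-degree conjecture has counterexamples \cite{Mao}. None of our positive results depends on a conjecture.

\subsection*{Related work}
The closest efficient algorithm for non-smooth spaces is that of Fefferman, Marty and Ren \cite{FMR}. They treat geodesic spaces with $\phi(t)\gtrsim t^d$ and an unknown link. They also assume that any two points are distinguished by a set of witnesses of mass bounded below. In the dense case they obtain error $O(r\log(1/r))$ from $n\gtrsim r^{-2d-2}\log(1/r)$ points. We need no witness assumption and obtain error $O(r)$. We use $n\gtrsim r^{-2d-2}$ points in general, and $n\gtrsim r^{-d-2}\log(1/r)$ points on doubling spaces.

On Riemannian manifolds one can do better than \eqref{eq:IT}: the rate $(\s n)^{-2/(d+5)}$, up to logarithms, is proved in \cite{HJMvol}. That result starts from clusters of constant radius, for which the polynomial-time algorithms listed there need $\s\gg n^{-1/2}\log n$. Theorem~\ref{thm:intro} supplies such clusters whenever $\s n\ge C\log n$.

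For the balanced block model, \eqref{eq:KS} is the condition that Chen and Xu \cite{CX} obtained by convex relaxation. Removing large communities in order to expose small ones goes back to \cite{ACX}; see also \cite{MPZ,ZC}. Recursive and subsampled clustering of hierarchical block structures appears in \cite{KBXS,Li}. These works use a true partition with constant or well-separated similarities. A metric space has no such partition, and the error of approximating it by blocks is as large as the signal.

Our relaxation is of Peng--Wei type \cite{PW}, we solve it by Hazan's method \cite{Haz}, and our tree of probes is a noisy version of navigating nets \cite{KL}. The sheeted space develops the folding picture in \cite[Figure 2]{HJM}. The proof of Theorem~\ref{thm:lower}(b) uses the cumulant method of Schramm and Wein \cite{SW}; for a one-point base, bounds of this kind are in \cite{LG,CMSW}.

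\subsection*{Proof ideas}
A cluster of $m$ vertices has signal $tm$ at scale $t$. The noise on a set $R$ has operator norm about $\sqrt{|R|/\s}$. Taking $R=\V$ therefore costs an extra factor $1/\phi(t)$ in \eqref{eq:IT}. But if the geometry is already known at scale $2t$, we can take $R$ inside a ball of radius $Kt$. The aim is to arrange $|R|\lesssim\lambda m$, which gives the condition $\s mt^2\gtrsim\lambda$.

\subsubsection*{Ingredient 1: semidefinite search}
A semidefinite program finds a weighted cluster, which we call a \emph{probe}, near every heavy ball in $R$. It assumes only an operator norm bound on the noise. Deleting the vertices of clusters already found could destroy another ball through accumulated mistakes. We keep them, and add linear constraints that push every row of the solution away from the earlier probes.

\subsubsection*{Ingredient 2: peeling by mass}
The measure need not be doubling, so a light ball may sit next to much heavier ones. We sample vertices at rates that double from round to round, and ignore those already near a probe. Heavy balls disappear in early rounds. This keeps $|R|\lesssim\lambda m$ throughout.

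\subsubsection*{Algorithm outline}
We halve the scale repeatedly. Each round uses fresh vertices, and the sampling rates are summable over rounds and scales, so sample splitting costs only a constant. Each probe is checked against the data at its own scale. The error constants therefore do not compound from one scale to the next.

\subsection*{Open questions}
\begin{enumerate}
\item What are the sharp constants in \eqref{eq:KS}?
\item Does the local criterion extend to kernels that are not largest on the diagonal?
\end{enumerate}

\section{Graph model and standing assumptions}

Balls are closed, $n$ is large, and running times count arithmetic operations. We work with fixed points in the following model.

\begin{assump}[Fixed design]\label{ass}
The vertex set $\V=[n]$ carries a pseudometric $\rho\le1$. For $u<v$ we observe $Z_{uv}=Z_{vu}=B_{uv}\widetilde Z_{uv}$. All the variables $B_{uv}$ and $\widetilde Z_{uv}$ are independent, $B_{uv}\sim\mathrm{Bernoulli}(\s)$, and $\E\exp(\widetilde Z_{uv}^2/\Gamma^2)\le2$. Write $P_{uv}=\E\widetilde Z_{uv}$. For some $p_0\in[-\Gamma,\Gamma]$ and $L\ge1$,
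\[
\rho(u,v)\le p_0-P_{uv}\le L\rho(u,v)\qquad(u\ne v).
\]
\end{assump}

The model of the introduction is a special case. Let $\ell_\p,L_\p$ be the bi-Lipschitz constants of $\p$ on $[0,r_\p]$, and let $|\p|\le M_\p$ on the range of $\dd$. On that range,
\[
\ell_\p\min\{1,r_\p\}\min\{t,1\}\le\p(0)-\p(t)\le\max\{L_\p,2M_\p/r_\p,2M_\p\}\min\{t,1\}.
\]
So, given the latent points, a constant multiple of $Z$ satisfies Assumption~\ref{ass} with $\rho(u,v)=\min\{\dd(X_u,X_v),1\}$. Constants $c,C$ depend only on $L$ and $\Gamma$, or on the model parameters that determine them. These parameters and $\s$ are known to the algorithms.

Let $G,D,W$ be the symmetric matrices with zero diagonal and off-diagonal entries
\[
G_{uv}=p_0-Z_{uv}/\s,\qquad D_{uv}=p_0-P_{uv},\qquad W_{uv}=G_{uv}-D_{uv}.
\]
Thus $\rho\le D\le L\rho$ entrywise, and $W$ is centered. For a probability vector $\nu$ on $\V$, write $\rho(\nu,v)=\sum_u\nu_u\rho(u,v)$.

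Let $A=A(L)\ge32$ be the constant in Proposition~\ref{prop:search}, and set
\[
\tau_i=(10L)^iA,\qquad K=8\tau_4.
\]
The ratio called $K$ in the introduction is a possibly larger constant, specified in the proof of Theorem~\ref{thm:main}.

\begin{defi}[Local entropy]\label{def:entropy}
Let $n_v(t)=|B(v,t)|$, and let
\[
\lambda_v(t)=\min\sum_i\min\{1,|E_i|/n_v(t)\},
\]
where the minimum is over partitions $(E_i)$ of $B(v,Kt)$ into sets of diameter at most $t$.
\end{defi}

Bounding each summand by either of its two arguments gives the upper bound on $\lambda_v(t)$ stated in the introduction.

\section{Basic definitions, events, and concentration}

For $R\subseteq\V$ and $0<t\le1$, define
\begin{equation}\label{eq:m}
m(R,t)=C_0\max\Big\{\frac{\sqrt{|R|/\s}}{t},\ \frac{\log n}{\s t^2}\Big\}.
\end{equation}
The next lemma is proved in Appendix~\ref{app:prob}.

\begin{lemma}[Concentration]\label{lem:conc}
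For large enough constants $C_0,C_1$, each of the following holds with probability at least $1-n^{-50}$.
\begin{enumerate}
\item[(i)] For a fixed set $R$, the submatrix $W_R$ has operator norm at most $t\,m(R,t)$.
\item[(ii)] For a fixed vertex $v$ and a fixed probability vector $\nu$ with $\|\nu\|_\infty\le32\s t^2/(C_0\log n)$, we have $|(W\nu)_v|\le t$.
\item[(iii)] A given binomial variable with mean $b$ lies in $[b/2-C_1\log n,\ 2b+C_1\log n]$.
\end{enumerate}
\end{lemma}

\begin{defi}[Probes]
A \emph{probe} is a probability vector $\nu$ on $\V$, labeled with a scale $t$. The \emph{score} of a vertex $v$ is $h_\nu(v)=(G\nu)_v$. We call $v$ \emph{$i$-close} to $\nu$ if $h_\nu(v)\le\tau_it$. A \emph{center} of $\nu$ is a vertex $c_\nu$ with $\rho(\nu,c_\nu)\le At$.
\end{defi}

Scores are observable. Centers are used only in the analysis.

\begin{lemma}[Scores and distances]\label{lem:close}
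Let $\nu$ be a probe of scale $t$ with center $c_\nu$. For vertices $v$ with $|(W\nu)_v|\le t$,
\begin{align*}
v\text{ is $i$-close}\ &\Longrightarrow\ \rho(v,c_\nu)\le2\tau_it&&(i\ge1),\\
\rho(v,c_\nu)\le8\tau_it\ &\Longrightarrow\ v\text{ is $(i+1)$-close}&&(i\ge0).
\end{align*}
In particular, if $v,w$ are two such vertices, $v$ is $i$-close with $i\ge1$, and $\rho(v,w)\le t$, then $w$ is $(i+1)$-close.
\end{lemma}

\begin{proof}
The triangle inequality gives $\rho(v,c_\nu)-2At\le h_\nu(v)\le L(\rho(v,c_\nu)+2At)$. Both implications follow.
\end{proof}

We also use a formal \emph{root} probe of scale $1$, with an arbitrary center and all scores equal to $0$. It satisfies the conclusions of Lemma~\ref{lem:close} because $\rho\le1$.

\section{Semidefinite search and candidate families}

\begin{prop}[A probe near every heavy ball]\label{prop:search}
There is a constant $A=A(L)\ge32$ for which the following holds with any fixed $K\ge1$. Let $R\subseteq\V$, $N=|R|$, $1\le m\le N$ and $t>0$. Given $G_R$, $m$ and $t$, a randomized procedure runs in time $N^2((N/m)\log n)^{O(1)}$. It returns at most $32N/m$ probability vectors on $R$, each with $\|\nu\|_\infty\le32/m$.

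If $\|W_R\|\le tm$ and $\diam R\le Kt$, then with probability at least $1-n^{-50}$:
\begin{enumerate}
\item[(i)] each returned vector $\nu$ has a center $c_\nu\in R$ with $\rho(\nu,c_\nu)\le At$;
\item[(ii)] every $S\subseteq R$ with $|S|\ge m$ and $\diam S\le2t$ contains a point within $At$ of one of these centers.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale so that $t=1$, and restrict all matrices to $R$. Set
\[
a_1=112L^2,\qquad a_2=7La_1+9,\qquad a_3=L+3+a_2,\qquad A=a_2+2a_1+8.
\]
The numbers of iterations below depend only on the input parameters. In the analysis we assume the two hypotheses.

\step{Tight vectors}
Call a probability vector $\nu$ \emph{tight} if $\|\nu\|_2^2\le8/m$ and $\nu\T G\nu\le104L^2$. This can be checked from the data. A tight vector has $\nu\T D\nu\le a_1$, so some $c\in R$ satisfies $\rho(\nu,c)\le a_1$. We take this $c$ as its center.

Suppose that $\nu,\nu'$ have squared norm at most $8/m$, and that $\rho(\nu,c),\rho(\nu',c')\le a_1$. Then
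\begin{equation}\label{eq:pair}
\rho(c,c')-2a_1-8\le\nu\T G\nu'\le L(\rho(c,c')+2a_1)+8.
\end{equation}

We grow a list of tight vectors $\nu_1,\dots,\nu_J$ with $\nu_i\T G\nu_j\ge a_2-1$ for $i\ne j$. By \eqref{eq:pair}, their centers $c_j$ are at least $5a_1$ apart, so the balls $B(c_j,2a_1)$ are disjoint. The $j$th ball has $\nu_j$-mass at least $1/2$. By Cauchy--Schwarz, it contains at least $m/32$ points of $R$. Hence $J\le32N/m$, and we never let the list grow beyond this length.

Call a set $S$ as in (ii) \emph{missed} if it is at distance more than $A$ from every $c_j$. We show how to extend the list whenever a missed set exists.

\step{The relaxation}
Put $g_j=G\nu_j-a_2\one$. Then $\|g_j\|_2\le LK\sqrt N+\sqrt{8m}+a_2\sqrt N\le a_3K\sqrt N$. On the set $\mathcal S=\{Y\succeq0:\trc Y\le1/m\}$, define the convex function
\[
f(Y)=N^2\|Y_-\|_F^2+(\one\T Y\one-1)^2+(\langle G,Y\rangle-2L-1)_+^2+N\sum_{j\le J}\|(Yg_j)_-\|_2^2,
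\]
where negative parts are taken entrywise.

Suppose that $S$ is missed, and let $z$ be the uniform probability vector on $S$. Then $\|z\|_2^2\le1/m$ and $z\T Gz\le2L+1$. Also $z\T g_j\ge0$ for every $j$, by \eqref{eq:pair}. Hence $zz\T\in\mathcal S$ and $f(zz\T)=0$. In the last step of the proof we minimize $f$ to within $\delta^2$, where
\[
\delta=\frac{m}{800a_3KN}.
\]
So we may assume that we hold $Y\in\mathcal S$ with $f(Y)\le\delta^2$.

\step{Rounding}
Let $\bar Y=Y+2Y_-$ be the entrywise absolute value of $Y$. Let $y_u$ be its row sums, and let $\Sigma=\sum_uy_u\ge1-\delta\ge1/2$. Choose $u$ with probability $y_u/\Sigma$, and let $\nu$ be row $u$ of $\bar Y$ divided by $y_u$. We make three estimates.

First, the entries of $Y_-$ sum to at most $\delta$, and $|\langle W,Y\rangle|\le\|W\|\trc Y\le1$. Therefore
\[
\langle D,\bar Y\rangle\le2L+2+\delta+2LK\delta\le6L,\qquad\text{and so}\qquad\E\rho(\nu,u)\le12L.
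\]

Second, discard the zero rows and put $\Delta=\operatorname{diag}(y)$. The matrix $\Delta-Y$ is diagonally dominant with nonnegative diagonal, so $0\preceq Y\preceq\Delta$. It follows that $Y^{1/2}\Delta^{-1}Y^{1/2}\preceq I$, and
\[
\E\|\nu\|_2^2=\Sigma^{-1}\trc(Y\Delta^{-1}Y)\le\Sigma^{-1}\trc Y\le2/m.
\]

Third,
\[
\|(\bar Yg_j)_-\|_1\le\delta+2\sqrt N\,\|Y_-\|_F\|g_j\|_2\le3a_3K\delta,\qquad\text{and so}\qquad\E(\nu\T g_j)_-\le6a_3K\delta.
\]

Since $6a_3K\delta J\le1/4$, Markov's inequality shows that with probability at least $1/4$,
\[
\rho(\nu,u)\le48L,\qquad\|\nu\|_2^2\le8/m,\qquad\nu\T g_j\ge-1\ \text{ for all }j.
\]
In that case $\nu\T G\nu\le2L\rho(\nu,u)+8\le104L^2$. Thus $\nu$ is tight and can be added to the list.

The procedure draws $C\log n$ rows and adds one that passes these observable tests. It stops if none passes, or if $Y=0$. Except with the allowed failure probability, it stops only when no set is missed. This proves (ii).

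Finally, delete from each $\nu_j$ the entries larger than $16/m$, and renormalize. Tightness implies that at most half of the mass is deleted. The new vector has entries at most $32/m$, and mean distance at most $2a_1\le A$ from $c_j$. This proves (i).

\step{Minimizing $f$}
We use the Frank--Wolfe method, as in \cite{Haz}. The function $f(Y)$ is the squared distance from
\[
\mathcal LY=\big(NY,\ \one\T Y\one,\ \langle G,Y\rangle,\ \sqrt NYg_1,\dots,\sqrt NYg_J\big)
\]
to a closed convex set. On $\mathcal S$ we have $\|\mathcal LY\|\le Q:=C(KN/m)^{3/2}$, and $f(0)=1\le Q$. Hence, for $Y,Y'\in\mathcal S$ and $0\le\gamma\le1$,
\[
f(Y+\gamma(Y'-Y))\le f(Y)+\gamma\langle\nabla f(Y),Y'-Y\rangle+4Q^2\gamma^2,\qquad\|\nabla f(Y)\|\le4Q^2m.
\]
A linear function on $\mathcal S$ is minimized at $0$ or at a rank-one matrix. The power method with a random start, applied to $4Q^2mI-\nabla f(Y)$, finds $Y'$ minimizing $\langle\nabla f(Y),Y'\rangle$ to within $\delta^2/4$. It uses $(Q\delta^{-1}\log n)^{O(1)}$ matrix-vector products, and its failure probability can be made any fixed negative power of $n$.

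Take $\gamma=\delta^2/(16Q^2)$. Each step changes the optimality gap from $g$ to at most $(1-\gamma)g+\gamma\delta^2/2$. Starting from $Y=0$, the gap is at most $\delta^2$ after $\lceil\gamma^{-1}\log(2/\delta^2)\rceil$ steps. Since $Q$, $1/\delta$ and $J$ are polynomial in $N/m$, the stated running time follows.
\end{proof}

\section{Multiscale refinement}\label{sec:multi}

Fix a dyadic target scale $r\in[1/n,1/2]$. A \emph{run} begins with the root probe and with all vertices \emph{alive}. For $t=1/2,1/4,\dots,r$, write $t=2^jr$, set
\[
q=\frac1{8(j+1)^2},
\]
and perform the following two steps.

\step{Choose parents}
Clear all marks. While some unmarked alive vertex $u$ is $2$-close to a probe $\pi$ of scale $2t$, declare $\pi$ a \emph{parent} with \emph{pivot} $u$, and mark all alive vertices that are $3$-close to $\pi$. The \emph{region} $\mathcal R_\pi$ of a parent is the set of currently alive vertices that are $4$-close to it.

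\step{Peel}
For $\theta=2^{\lceil\log_2n\rceil},\dots,4,2,1$, perform one \emph{round}. Call an alive vertex \emph{free} if it is not $1$-close to any probe of scale $t$ found so far. Sample each alive vertex independently with probability $q/\theta$. The sampled vertices cease to be alive.

For each parent $\pi$, let $R$ be the set of newly sampled vertices of $\mathcal R_\pi$ that were free at the start of the round. If $|R|\ge m(R,t)$, apply Proposition~\ref{prop:search} to $R$ with $m=m(R,t)$. Its outputs are probes of scale $t$, called the \emph{children} of $\pi$.

\medskip
A vertex \emph{survives} if it is alive at the end of the run. The sampling rates sum to at most $\sum_j1/(4(j+1)^2)<1/2$. So vertices survive independently, each with probability at least $1/2$. There are at most $n$ parents at each scale, so a run always takes polynomial time.

\begin{lemma}[The good event]\label{lem:good}
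With probability at least $1-n^{-40}$, the following hold throughout a run.
\begin{enumerate}
\item[(G1)] Every probe $\nu$ of scale $t<1$ satisfies $|(W\nu)_v|\le t$ for all $v$ alive after its round.
\item[(G2)] Every region used at scale $t$ has diameter at most $Kt$, and every application of Proposition~\ref{prop:search} satisfies (i) and (ii).
\item[(G3)] In each round, Lemma~\ref{lem:conc}(iii) holds for the number of vertices sampled from the free part of each region, and from its intersection with each ball $B(x,t)$.
\item[(G4)] At least $n_v(t)/4-C_1\log n$ vertices of $B(v,t)$ survive, for every $v$ and every scale $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before a round, no entry of $Z$ between two alive vertices has been examined. Reveal the round in three stages.

First reveal the sample. It is independent of the past, which gives (G3), and it determines the sets $R$. Next reveal the entries between sampled vertices and the random choices of the searches. Lemma~\ref{lem:conc}(i) applies conditionally to each $R$, and the new probes are now determined. Last, reveal the entries between the sample and the vertices still alive. Lemma~\ref{lem:conc}(ii) applies conditionally, by \eqref{eq:m}, and gives (G1).

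By induction and Lemma~\ref{lem:close}, a region lies in $B(c_\pi,4\tau_4t)$. So its diameter is at most $Kt$, and both hypotheses of Proposition~\ref{prop:search} hold. Property (G4) follows from Lemma~\ref{lem:conc}(iii). There are at most $n^5$ events in the union bound.
\end{proof}

In the rest of this section we work on the good event. In particular, Lemma~\ref{lem:close} applies to all probes and alive vertices.

\begin{lemma}[Peeling]\label{lem:peel}
Let $\mathcal R$ be a region used at scale $t$. Suppose that it has a partition into sets $E_i$ of diameter at most $t$, and that numbers $H>0$ and $\lambda\ge1$ satisfy
\[
\sum_i\min\{1,|E_i|/H\}\le\lambda,\qquad\s qHt^2\ge C_2(\lambda+\log n),
\]
where $C_2$ is a large constant. Then $|R|\le3qH\lambda$ in every round for this region. After the last round, each ball of radius $t$ contains at most $H/8$ free vertices of $\mathcal R$.
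\end{lemma}

\begin{proof}
We show that after round $\theta$, each ball of radius $t$ contains at most $\theta H/8$ free vertices of $\mathcal R$. Before the round we may assume the bound $\theta H/4$. For the first round this holds because $\theta\ge n$ and $H\ge4$.

Each $E_i$ lies in a ball of radius $t$. So the number of free vertices in $\mathcal R$ is at most
\[
\sum_i\min\{|E_i|,\theta H/4\}\le\theta H\lambda.
\]
By (G3), $|R|\le2qH\lambda+C_1\log n\le3qH\lambda$. Consequently
\[
m(R,t)\le C_0\max\Big\{\sqrt{\frac{3qH\lambda}{\s t^2}},\ \frac{\log n}{\s t^2}\Big\}\le C_0\sqrt{3/C_2}\;qH\le\frac{qH}{32}.
\]

Suppose that $B(x,t)$ contains more than $\theta H/8$ free vertices of $\mathcal R$. By (G3),
\[
|R\cap B(x,t)|\ge qH/16-C_1\log n\ge qH/32\ge m(R,t).
\]
Proposition~\ref{prop:search}(ii) produces a probe whose center is within $(A+2)t\le8\tau_0t$ of every point of $B(x,t)$. All alive vertices in this ball are $1$-close to that probe, so none remains free. Every other ball already satisfies the required bound, and the set of free vertices only shrinks.
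\end{proof}

\begin{prop}[Following one vertex]\label{prop:follow}
If $v$ survives and satisfies \eqref{eq:LKS} with a large enough constant, then $v$ is $2$-close to a probe of scale $r$.
\end{prop}

\begin{proof}
The vertex $v$ is $2$-close to the root. Suppose that it is $2$-close to a probe of scale $2t$. Then it gets marked when parents are chosen, so it is $3$-close to some parent $\pi$. By Lemma~\ref{lem:close}, $\mathcal R_\pi$ contains all alive vertices of $B(v,t)$. By (G2), $\mathcal R_\pi\subseteq B(v,Kt)$.

Apply Lemma~\ref{lem:peel} with $H=n_v(t)$ and $\lambda=\lambda_v(t)$, restricting an optimal partition of $B(v,Kt)$ to $\mathcal R_\pi$. Its hypothesis follows from \eqref{eq:LKS}. After the last round, at most $n_v(t)/8$ vertices of $B(v,t)$ are free. By (G4) and \eqref{eq:LKS}, more than $n_v(t)/8$ of them survive. So one survivor in $B(v,t)$ is $1$-close to a probe of scale $t$, and $v$ is $2$-close to that probe.
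\end{proof}

\begin{prop}[Running time]\label{prop:time}
Suppose that, for all $t\ge r$, each ball of radius $Kt$ in $(\V,\rho)$ is a union of $\lambda$ sets of diameter at most $t$. Then the run can be carried out in time $\frac n{\s r^2}(\lambda\log n)^{O(1)}$. The scores of all survivors against all probes of scale $r$ can be computed in further time $n^2(\lambda\log n)^{O(1)}$.
\end{prop}

\begin{proof}
\emph{Which scores are needed.} For an alive vertex $v$, evaluate only the children of parents to which $v$ has been found $5$-close. We claim that this evaluates every probe $\nu$ of scale $t$ with $\rho(v,c_\nu)\le8\tau_4t$. Indeed, if $\pi$ is its parent, then $c_\nu\in\mathcal R_\pi$, so
\[
\rho(v,c_\pi)\le12\tau_4t\le8\tau_4\cdot2t.
\]
By induction $\pi$ is evaluated, and $v$ is $5$-close to it. This proves the claim. In particular we find every probe to which $v$ is $4$-close, so the run is unchanged.

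\emph{Bounded overlap.} Every alive vertex within $t$ of a pivot gets marked. Hence the pivots chosen at scale $t$ are more than $t$ apart. If $v$ is $5$-close to a parent, its pivot is within $8\tau_5t\le K^2t$ of $v$. A ball of radius $K^2t$ is a union of $\lambda^2$ sets of diameter at most $t$. So $v$ is $5$-close to at most $\lambda^2$ parents at each scale.

\emph{Sizes.} Apply Lemma~\ref{lem:peel} to each region with $H=C_2(\lambda+\log n)/(\s qt^2)$. Together with \eqref{eq:m}, it gives
\[
|R|\le\frac{3C_2\lambda(\lambda+\log n)}{\s t^2},\qquad\frac{|R|}{m(R,t)}\le C(\lambda+\log n).
\]
Thus each parent has $(\lambda\log n)^{O(1)}$ children, and each score costs $(\lambda\log n)^{O(1)}/(\s r^2)$.

Each vertex is sampled at most once and then lies in at most $\lambda^2$ regions. So the sizes of all sets $R$ sum to at most $\lambda^2n$. By Proposition~\ref{prop:search}, the searches also fit in the stated time. Finally, the supports of all probes have total size $n(\lambda\log n)^{O(1)}$, which gives the last assertion.
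\end{proof}

\section{Cluster extraction}

\begin{theor}[Local extraction]\label{thm:local}
Suppose that Assumption~\ref{ass} holds and $p_0$ is known. For each dyadic $r\in[1/n,1/2]$, a randomized polynomial-time algorithm \emph{certifies} some vertices. For each certified $v$, it outputs a set $U_v$ and numbers $\hat P(v,w)$, $w\ne v$. With probability at least $1-n^{-10}$, the following hold.
\begin{enumerate}
\item[(a)] If $v$ is certified, then $B(v,r)\subseteq U_v\subseteq B(v,Cr)$. For each $w\ne v$, there is a probability vector $\nu$ on $\V\setminus\{v,w\}$ such that
\begin{equation}\label{eq:out}
\rho(\nu,v)\le Cr,\qquad\Big|\hat P(v,w)-\sum_u\nu_uP_{uw}\Big|\le Cr.
\end{equation}
\item[(b)] Every vertex satisfying \eqref{eq:LKS} is certified.
\item[(c)] Under the hypothesis of Proposition~\ref{prop:time}, the certified vertices and their sets are found in time $\frac n{\s r^2}(\lambda\log n)^{O(1)}$, each $U_v$ being stored as $O(\log n)$ pointers to lists. All values of $\hat P$ take further time $n^2(\lambda\log n)^{O(1)}$.
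\end{enumerate}
\end{theor}

\begin{proof}
Perform $\lceil C\log n\rceil$ runs on the same data, with independent random choices. With the required probability, the good event holds in all runs and every pair of vertices survives together in some run.

Certify $v$ if, in every run that it survives, it is $2$-close to some probe of scale $r$. Choose one such probe $\nu$ in each of these runs. Let $U_v$ be the union, over these runs, of the survivors that are $3$-close to the chosen probe. Using the first run in which both $v$ and $w$ survive, set
\[
\hat P(v,w)=p_0-h_\nu(w)=\s^{-1}\sum_u\nu_uZ_{uw}.
\]
Lemma~\ref{lem:close} gives the two inclusions and $\rho(\nu,v)\le(A+2\tau_2)r$. Property (G1) gives the other half of \eqref{eq:out}. Parts (b) and (c) follow from Propositions~\ref{prop:follow} and~\ref{prop:time}.
\end{proof}

We now remove the knowledge of $p_0$ and return to sampled points.

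\begin{theor}[Extraction at the threshold]\label{thm:main}
There are constants $c,C$, and a ratio in the definition of $\lambda(r)$, depending only on the model parameters, such that the following holds. Let $0<r\le c$ and $\lambda\ge\lambda(r)$. Suppose that $\mu(B(x,r))\ge\phi(r)$ for all $x\in M$, and that \eqref{eq:KS} holds.

Given $r$ and $\lambda$, but not $\p$, an algorithm outputs sets $U_v$ and numbers $\hat P(v,w)$. With probability at least $1-n^{-5}$, for all $v\ne w$, the inclusions in Theorem~\ref{thm:intro} hold, $|U_v|\ge n\phi(r)/2$, and \eqref{eq:out} holds. The running times are those in Theorem~\ref{thm:local}(c).
\end{theor}

\begin{proof}
Condition \eqref{eq:KS} implies $r\ge n^{-1/2}$. By Chernoff's inequality, it also implies that $n_v(r)\ge n\phi(r)/2$ for all $v$, with probability at least $1-n^{-10}$. Condition on such points, and normalize $Z$ as in Section~2.

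\step{Overestimating $p_0$}
Suppose that we use a value $a\in[p_0,\Gamma]$ in place of $p_0$. Put $\eta=a-p_0$ and
\[
\rho_a(u,v)=\min\{1,\rho(u,v)+\eta\}\qquad(u\ne v).
\]
This defines a pseudometric. Assumption~\ref{ass} holds with $\rho_a$, $a$ and $L+2\Gamma$ in place of $\rho$, $p_0$ and $L$. So Theorem~\ref{thm:local} applies to $\rho_a$. Take the ratio in the definition of $\lambda(r)$ to be twice the constant $K$ associated with $L+2\Gamma$. For a dyadic $t$ with $r\le t\le1/4$, we obtain two facts about the algorithm with target $2t$.
\begin{enumerate}
\item[(F1)] If $\eta\le t$, it certifies every vertex within the time in Theorem~\ref{thm:local}(c).
\item[(F2)] If it certifies some vertex, then $\eta\le Ct$.
\end{enumerate}
For (F1), let $t'\ge2t$. A set of $\rho$-diameter at most $t'/2$ has $\rho_a$-diameter at most $t'$. So the covering numbers of $\rho_a$ at these scales are at most $\lambda$. Also, its balls of radius $t'$ have at least $n\phi(r)/2$ points. Hence \eqref{eq:KS} implies \eqref{eq:LKS}. For (F2), the vector $\nu$ in \eqref{eq:out} vanishes at $v$, so $\min\{1,\eta\}\le\rho_a(\nu,v)\le Ct$. Recall also that $\eta\le2\Gamma$.

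\step{Finding $a$}
Let $\bar r$ be the dyadic number in $[r,2r)$, and start with $a=\Gamma$. For $t=1/4,1/8,\dots,\bar r$, do the following. Run the algorithm with target $2t$, aborting it if it exceeds the time in (F1). If it certifies all vertices, pass to the next $t$. Otherwise replace $a$ by $a-t$ and repeat.

By (F1), $a$ is lowered only when $\eta>t$, so we always have $a\ge p_0$. By (F2), $\eta=O(t)$ at the start of each stage. Hence each stage has $O(1)$ attempts, and at the end $\eta\le C_3r$ for a constant $C_3\ge1$. All values of $a$ lie in a fixed grid of $O(n)$ points, so a union bound covers the adaptive choices.

Finally, run the algorithm once more with target $2t$, where $t$ is the dyadic number in $[C_3r,2C_3r)$. By (F1), it certifies every vertex. Since $\rho\le\rho_a\le\rho+t$, its output has the stated properties. For $c$ small we have $Cr<1$, so truncating the metric does not affect the inclusions.
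\end{proof}

\begin{rem}[H\"older links]
Suppose that $\p(0)-\p(t)\asymp\min\{t,1\}^\alpha$ for some $0<\alpha\le1$. Then Assumption~\ref{ass} holds with $\rho=\min\{\dd,1\}^\alpha$. Clusters of radius $O(r)$ are therefore found efficiently once $\s n\phi(r)r^{2\alpha}\gtrsim\log n+\lambda(r)$, with the ratio in $\lambda$ now depending on $\alpha$. Applying Theorem~\ref{thm:lower} to $\dd^\alpha$ gives the corresponding lower bounds. This identifies the transition for cluster extraction raised in the third open question of \cite{HJM}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ACX} N.~Ailon, Y.~Chen and H.~Xu, \emph{Breaking the small cluster barrier of graph clustering}, ICML 2013.
\bibitem{BvH} A.~S.~Bandeira and R.~van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. 44 (2016).
\bibitem{CX} Y.~Chen and J.~Xu, \emph{Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices}, J. Mach. Learn. Res. 17 (2016).
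\bibitem{CMSW} B.~Chin, E.~Mossel, Y.~Sohn and A.~S.~Wein, \emph{Stochastic block models with many communities and the Kesten--Stigum bound}, COLT 2025; arXiv:2503.03047.
\bibitem{FMR} C.~Fefferman, J.~Marty and K.~Ren, \emph{Recovering geodesic distances from noisy observations}, arXiv:2511.13025.
\bibitem{Haz} E.~Hazan, \emph{Sparse approximate solutions to semidefinite programs}, LATIN 2008.
\bibitem{HJMvol} H.~Huang, P.~Jiradilok and E.~Mossel, \emph{Denoising distances beyond the volumetric barrier}, arXiv:2604.00432.
\bibitem{HJM} H.~Huang, P.~Jiradilok and E.~Mossel, \emph{Denoising distances in metric measure spaces}, arXiv:2606.18301.
\bibitem{KL} R.~Krauthgamer and J.~R.~Lee, \emph{Navigating nets: simple algorithms for proximity search}, SODA 2004.
\bibitem{KBXS} A.~Krishnamurthy, S.~Balakrishnan, M.~Xu and A.~Singh, \emph{Efficient active algorithms for hierarchical clustering}, ICML 2012.
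\bibitem{Li} T.~Li, L.~Lei, S.~Bhattacharyya, K.~Van den Berge, P.~Sarkar, P.~J.~Bickel and E.~Levina, \emph{Hierarchical community detection by recursive partitioning}, arXiv:1810.01509.
\bibitem{LG} Y.~Luo and C.~Gao, \emph{Computational lower bounds for graphon estimation via low-degree polynomials}, arXiv:2308.15728.
\bibitem{Mao} S.~Mao, \emph{The polynomial-time low-degree conjecture is false}, arXiv:2607.20318.
\bibitem{MPZ} C.~S.~Mukherjee, P.~Peng and J.~Zhang, \emph{Recovering unbalanced communities in the stochastic block model with application to clustering with a faulty oracle}, arXiv:2202.08522.
\bibitem{PW} J.~Peng and Y.~Wei, \emph{Approximating $K$-means-type clustering via semidefinite programming}, SIAM J. Optim. 18 (2007).
\bibitem{SW} T.~Schramm and A.~S.~Wein, \emph{Computational barriers to estimation from low-degree polynomials}, Ann. Statist. 50 (2022).
\bibitem{ZC} M.~Zurek and Y.~Chen, \emph{Gap-free clustering: sensitivity and robustness of SDP}, arXiv:2308.15642.
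\end{thebibliography}

\appendix

\section{Lower bounds}

We prove Theorem~\ref{thm:lower}. Let $\mathbb P_\sigma$ be the law of the data given $\sigma$. All edge probabilities lie in $[\s/4,\s/2]$. When $k=2$, let $\sigma^v$ be $\sigma$ with the label of $v$ flipped. This flip changes only the edges $vw$ with $\dd(v,w)<r$, and it changes their probabilities by at most $\s r/4$. Each such edge contributes at most $(\s r/4)^2/(\s/8)=\s r^2/2$ to the relative entropy, in either direction.

\begin{proof}[Proof of (a)]
Let $\mathcal E_\sigma$ be the event that the estimate is within less than $r/4$ of $\dd_\sigma$ on all pairs meeting $S$. For distinct $v,v'\in S$, choose $w\in B(v,r/2)\setminus\{v,v'\}$. The values of $\dd_{\sigma^v}$ and $\dd_{\sigma^{v'}}$ at $(v,w)$ differ by at least $r/2$. So the events $\mathcal E_{\sigma^v}$, $v\in S$, are disjoint. Fano's inequality gives
\[
\frac1{|S|}\sum_{v\in S}\mathbb P_{\sigma^v}(\mathcal E_{\sigma^v})\le\frac{\max_{v\in S}\mathrm{KL}(\mathbb P_{\sigma^v}\|\mathbb P_\sigma)+\log2}{\log|S|}\le\frac14+\frac14.
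\]
Now average over $\sigma$, noting that each $\sigma^v$ is uniform.
\end{proof}

\begin{proof}[Proof of (c)]
Let $Q_v$ count the inspected entries incident to $v$. By the chain rule, the relative entropy between the transcripts under $\sigma$ and $\sigma^v$ is at most $\frac12\s r^2\E_\sigma Q_v$. Its average over $v$ is at most $1/16$. By Pinsker's inequality, the average total variation distance is at most $1/\sqrt{32}$. The labelings $\sigma$ and $\sigma^v$ give different partitions. So the average success probability is at most $(1+1/\sqrt{32})/2<2/3$.
\end{proof}

For an edge $e=xy$ of a multigraph, put $I_e=\one\{\sigma_x=\sigma_y\}$ and $J_e=I_e-1/k$. For a multigraph $H$, let $\kappa(H)$ be the joint cumulant of the variables $J_e$, $e\in H$.

\begin{lemma}\label{lem:cum}
Let $H$ have no loops, no isolated vertices, and at least two edges. Then $\kappa(H)=0$ unless $H$ is connected with minimum degree at least $2$. In that case, if $H$ has $b$ vertices and $b+j$ edges, then $|\kappa(H)|\le k^{-(b-1)}(3j)^{3j}$, where $0^0=1$.
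\end{lemma}

\begin{proof}
Joint cumulants vanish when the variables split into two independent groups. This happens if $H$ is disconnected or has a leaf.

Otherwise use the formula
\[
\kappa(H)=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{F\in\Pi}\E\prod_{e\in F}J_e,
\]
where $\Pi$ ranges over partitions of the edges. Suppose that a vertex $x$ has degree $2$, with non-loop edges $xy$ and $xy'$. Partitions separating these two edges contribute zero. For the others, averaging over $\sigma_x$ replaces $J_{xy}J_{xy'}$ by $J_{yy'}/k$. So suppressing $x$ extracts a factor $1/k$ and preserves $j$. This may create a loop.

Repeat this while possible. If $j=0$, we end with a single loop, whose cumulant is $1-1/k$. If $j\ge1$, we end with a connected multigraph of minimum degree at least $3$. It has some number $b'$ of vertices, and $b'+j\le3j$ edges.

In this last graph, replace each $J_e$ by $I_e$, which does not change the cumulant. We have $\E\prod_{e\in F}I_e=k^{-\operatorname{rank}F}$, where the rank is the size of a spanning forest of $F$. Rank is subadditive, so the product over any partition is at most $k^{-(b'-1)}$. The sum of the weights $(|\Pi|-1)!$ is at most the number of ordered partitions, which is at most $(3j)^{3j}$.
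\end{proof}

\begin{proof}[Proof of (b)]
The distance $\dd_\sigma(v,w)$ is an affine function of $\xi=J_{vw}$, so it suffices to treat $\xi$. Let $T\ge1$ be the degree bound, and let $N=\max_un_u(r)$. Write $P'_e=\E[Z_e\mid\sigma]$. This is a constant plus $\beta_eJ_e$, where $0\le\beta_e\le\s r/4$. Moreover $\beta_e=0$ unless $e$ is \emph{short}, meaning that $\dd(e)<r$.

\step{The Schramm--Wein bound}
We include the argument behind the bound of \cite{SW}. Realize $Z_e=\one\{U_e\le P'_e\}$ with independent uniform variables $U_e$, and put
\[
\psi_e=\frac{\one\{U_e\le\s/4\}}{\s/4}-\frac{\one\{U_e>\s/2\}}{1-\s/2}.
\]
Then $\E\psi_e=0$, $\E[\psi_eZ_e\mid\sigma]=1$ and $\E\psi_e^2\le6/\s$.

For an edge set $\alpha$, let $\kappa_\alpha$ be the joint cumulant of $\xi$ and $(P'_e)_{e\in\alpha}$. Define $g=\sum_{|\alpha|\le T}\kappa_\alpha\prod_{e\in\alpha}\psi_e$. For $|\alpha|\le T$, the moment-cumulant identity gives
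\[
\E\Big[g\prod_{e\in\alpha}Z_e\Big]=\sum_{\alpha'\subseteq\alpha}\kappa_{\alpha'}\,\E\prod_{e\in\alpha\setminus\alpha'}P'_e=\E\Big[\xi\prod_{e\in\alpha}Z_e\Big].
\]
Hence $\E[f\xi]=\E[fg]$ for all $f$ of degree at most $T$, and $\E(f-\xi)^2\ge\E\xi^2-\E g^2$. By orthogonality,
\[
\E g^2\le\sum_\alpha(\s r^2)^{|\alpha|}\kappa(H_\alpha)^2.
\]
Here $\alpha$ ranges over nonempty sets of at most $T$ short edges, and $H_\alpha$ is $\alpha$ with an extra copy of the edge $vw$.

\step{Counting}
Suppose that $H_\alpha$ is connected and has $b$ vertices and $b+j$ edges, with $j\ge0$. Then $|\alpha|=b+j-1$, $b\le2T$ and $j\le T$. The graph has a spanning tree containing the extra edge. Contract that edge to a root. There are at most $4^{b-2}$ plane tree shapes, and at most $2N$ choices for each further vertex. So there are at most $(8N)^{b-2}$ such trees. The other $j+1$ edges can be chosen in at most $b^2(2T)^{2j}$ ways. By Lemma~\ref{lem:cum},
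\[
\E g^2\le\frac{\s r^2}{k^2}\sum_{b\ge2}b^2\Big(\frac{8N\s r^2}{k^2}\Big)^{b-2}\sum_{j\ge0}\big(4\cdot3^6\,T^8\s r^2\big)^j\le\frac{C\s r^2}{k^2}.
\]
Since $\E\xi^2\ge1/(2k)$, the claim follows.
\end{proof}

\section{From cluster extraction to distance estimation}\label{app:dist}

Write $\dd(v,w)$ for $\dd(X_v,X_w)$, and undo the normalization of $Z$. Whenever $M$ is geodesic or $\p$ is bi-Lipschitz on the whole range, we assume that $M$ is bounded and let constants depend on $\diam M$.

\begin{lemma}[Inverting a known link]\label{lem:invert}
Suppose that \eqref{eq:out} holds. If $\p$ is known, then $\hat P(v,w)$ determines $\min\{\dd(v,w),r_\p/2\}$ to within $Cr$. If $\p$ is bi-Lipschitz on the whole range, then $|\hat P(v,w)-\p(\dd(v,w))|\le Cr$.
\end{lemma}

\begin{proof}
Suppose first that $\dd(v,w)\le r_\p/2$. Then for every $u$,
\[
|\p(\dd(u,w))-\p(\dd(v,w))|\le C\rho(u,v).
\]
This follows from the Lipschitz bound if $\dd(u,v)\le r_\p/2$, and from boundedness of $\p$ otherwise. If $\dd(v,w)>r_\p/2$, the same two cases and monotonicity give $\p(\dd(u,w))\le\p(r_\p/2)+C\rho(u,v)$.

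Average these bounds against $\nu$, project $\hat P(v,w)$ onto $[\p(r_\p/2),\p(0)]$, and apply $\p^{-1}$. For a globally Lipschitz link, the displayed bound holds for all $v,w$.
\end{proof}

\begin{cor}[Adaptive error bounds]\label{cor:adaptive}
Theorem~\ref{thm:introlocal} holds with probability at least $1-n^{-9}$. If $\p$ is bi-Lipschitz on the whole range, the truncation at $r_\p/2$ can be dropped.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:local} at every dyadic scale in $[1/n,1/2]$. Let $\hat r_v$ be the smallest scale at which $v$ is certified, or $1$ if there is none. For each pair, apply Lemma~\ref{lem:invert} at the endpoint with the smaller radius. If both radii equal $1$, output $0$.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:main}, the sample is $3r$-dense with high probability. Indeed, a maximal $2r$-separated set has at most $1/\phi(r)\le n$ points, and each of their $r$-balls is empty with probability at most $e^{-n\phi(r)}$.

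If $M$ is geodesic and $\p$ is known, all distances now follow by chaining, as in \cite[Appendix C]{HJM}. Join the pairs whose estimate is at most $r_\p/3$, and give each such edge its estimate plus $Cr$ as length. These lengths dominate the true distances. Any geodesic can be followed by $O(1)$ such edges, each adding error $O(r)$.

The next result uses the midpoint comparison of \cite{FMR}. Reading off each length by a contracting iteration avoids the factor $\log(1/r)$ lost there.

\begin{prop}[Unknown link]
Assume the hypotheses of Theorem~\ref{thm:main}. Suppose that $M$ is geodesic and that the unknown link is bi-Lipschitz on $[0,\diam M]$. Then, with high probability, $\dd(v,w)/\diam M$ can be estimated for all pairs with error $O(r)$ in polynomial time.
\end{prop}

\begin{proof}
Use units in which $\diam M=1$, and write $|e|$ for the length of a vertex pair $e$. Order the pairs by decreasing $\hat P$, with the pairs $(v,v)$ tied in first place. By Lemma~\ref{lem:invert}, for some $\varepsilon=O(r)$, the relation $e\preceq f$ implies $|e|<|f|+\varepsilon$. Enlarge $\varepsilon$ so that the sample is $\varepsilon$-dense. The last pair $(a,b)$ has length $1-O(\varepsilon)$.

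Using this order for minima and maxima, define
\[
\mathsf H(x,y)=\min_z\max\{(x,z),(z,y)\},\qquad
\mathsf C(e)=\min\{(z,b):(a,z)\preceq e\},\qquad
\mathsf D(e)=\max\{f:\mathsf H(f)\preceq e\}.
\]
Up to errors $O(\varepsilon)$,
\[
|\mathsf H(e)|=|e|/2,\qquad|\mathsf C(e)|=1-|e|,\qquad|\mathsf D(e)|=\min\{2|e|,1\}.
\]
In each case the triangle inequality gives one bound. For the other, use a sample point near a suitable point of a geodesic. For $\mathsf H$ this is the midpoint. For $\mathsf C$ and $\mathsf D$, it is the point on a geodesic from $a$ to $b$ at distance $|e|-O(\varepsilon)$ or $\min\{2|e|,1\}-O(\varepsilon)$ from $a$, respectively. If that distance is negative, use $a$ itself.

Start from the pair $e_0$ to be measured. If $e_i\preceq\mathsf C(e_i)$, put $e_{i+1}=\mathsf D(e_i)$. Otherwise put $e_{i+1}=\mathsf D(\mathsf C(e_i))$. In these two cases, respectively,
\[
|e_i|=\tfrac12|e_{i+1}|+O(\varepsilon),\qquad|e_i|=1-\tfrac12|e_{i+1}|+O(\varepsilon).
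\]
After $\ell=\lceil\log_2(1/r)\rceil$ steps, replace $|e_\ell|$ by $0$ and solve these relations backwards. The error in $|e_0|$ is at most $2^{-\ell}+\sum_i2^{-i}O(\varepsilon)=O(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
The upper bounds in (1) and (2) follow by solving \eqref{eq:KS} for $r$, and applying Theorem~\ref{thm:main} and Lemma~\ref{lem:invert}.

For the lower bound in (1), take two sheets over an Ahlfors $d$-regular space of diameter at most $1$, with $r=c(\log n/(\s n))^{1/(d+2)}$. This changes the regularity constants by at most a factor $2$. Since $nr^d/\log n\to\infty$, with high probability all the counts $n_v(r/2)$ and $n_v(r)$ are of order $nr^d$. Theorem~\ref{thm:lower}(a) then applies with $S=\V$.

For (3), fix a small $\eta>0$ and a dyadic $r\asymp(\s n)^{-1/(d+2)+\eta}$. With high probability, the counts $n_v(t)$ and $n_v(Kt)$ at all dyadic $t\ge r$ are within a factor $2$ of their means. The hypothesis at $x$ then gives
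\[
\max_{t\ge r}\lambda_v(t)\le r^{-o(1)},\qquad\s n_v(r)r^2=(\s n)^{(d+2)\eta+o(1)},
\]
where the maximum is over dyadic $t$. So \eqref{eq:LKS} holds, and Corollary~\ref{cor:adaptive} applies.
\end{proof}

\begin{rem}[Low-degree optimality in Corollary~\ref{cor:rates}(2)]
Let $a>0$ and $r=c(\s n)^{-1/(d+a+2)}$. Take $k=\lceil r^{-a}\rceil$ sheets over an Ahlfors $(d-a)$-regular space, or over a point if $a=d$. The result has $\phi(t)\gtrsim t^d$ and $\lambda(t)\lesssim t^{-a}$. With high probability, the base balls satisfy $\max_vn_v(r)\lesssim nr^{d-a}$. For small $c$, Theorem~\ref{thm:lower}(b) therefore applies, up to degree $n^{\Omega(1)}$.
\end{rem}

\section{Auxiliary probability tools and proofs}\label{app:prob}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
For (i), we use \cite[Corollary 3.12 and Remark 3.13]{BvH}. It states the following. Let $Y$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, centered, and bounded by $b$. If the variances in each row sum to at most $\sigma^2$, then
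\[
\mathbb P(\|Y\|\ge C\sigma+x)\le Ne^{-cx^2/b^2}\qquad(x\ge0).
\]
Truncate the entries of $Z$ at $C\sqrt{\log n}$. With probability at least $1-n^{-100}$ no entry changes, and each mean changes by at most $\s n^{-2}$. Each variance is at most $C\s$. Hence, with the required probability,
\[
\s\|W_R\|\le C\sqrt{\s|R|}+C\log n.
\]
Since $t\le1$, this proves (i) for large $C_0$.

For (ii), we have $\E|\s W_{uv}|^i\le\s C^ii!$ for all $i\ge2$, and $\|\nu\|_2^2\le\|\nu\|_\infty$. Bernstein's inequality gives
\[
\mathbb P\big(|(W\nu)_v|>t\big)\le2\exp\big(-c\s t^2/\|\nu\|_\infty\big),
\]
which is at most $n^{-50}$ for large $C_0$. Part (iii) is Chernoff's inequality.
\end{proof}

\end{document}
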